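\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\dl}{d_{\mathrm l}}
\newcommand{\C}{\mathcal C}

\title{Degrees of Morphisms without Covering Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10; 16G70}

\begin{document}

\begin{abstract}
A morphism of modules induces maps between the layers of the radical
filtration. Chaio, Le Meur and Trepode described the kernels of these
maps when the ground ring is a perfect field and the morphism is
homogeneous with respect to a covering functor. This note proves their
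theorem by two short inductions along almost split sequences. The proof
uses no covering theory and applies to every morphism over every artin
algebra. For an irreducible morphism with indecomposable domain or
codomain, it also shows that the morphism never has to be modified.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an artin algebra and let $\rad$ be the radical of the category
$\mathrm{mod}\,A$ of finitely generated modules. Write
$\rad^\infty=\bigcap_\ell\rad^\ell$, and compose morphisms from left to
right. A morphism $f\colon X\to Y$ in $\rad^d\setminus\rad^{d+1}$ induces
maps
\[
\frac{\rad^\ell}{\rad^{\ell+1}}(Z,X)\xrightarrow{\ -\cdot f\ }
\frac{\rad^{\ell+d}}{\rad^{\ell+d+1}}(Z,Y)\qquad(\ell\geqslant0).
\]
Its \emph{left degree} $\dl(f)$ is the least $\ell$ for which this map
fails to be injective for some indecomposable $Z$, and is $\infty$ if
there is no such $\ell$. This invariant is due to S.~Liu \cite{L} for
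irreducible morphisms, and to C.~Chaio, P.~Le Meur and S.~Trepode
\cite{CLT} in general.

For irreducible morphisms, K.~Igusa and G.~Todorov \cite[Theorem 6.2]{IT}
described the kernels of these maps when $A$ is representation-finite or
is an algebra over an algebraically closed field; see also \cite{CLT1}.
The main theorem of \cite{CLT} (Proposition 3.4.1 there) treats algebras
over perfect fields. It applies to morphisms which, modulo $\rad^{d+1}$,
come from a functor with the covering property. Such functors are
constructed in \cite{CLT2}.

The purpose of this note is to give a short, direct proof of that
theorem. The proof needs neither the field nor the functor, so it gives
the following statement.

\begin{Thm}\label{A}
Let $A$ be an artin algebra and let $f\colon X\to Y$ lie in
$\rad^d\setminus\rad^{d+1}$. There exist $f'\in f+\rad^{d+1}(X,Y)$ and a
decomposition
\[
\Ker(f')=\Big(\bigoplus_{m\geqslant0}K^{(m)}\Big)\oplus K^{(\infty)}
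\]
with the following properties, where $i\colon\Ker(f')\to X$ is the
inclusion.
\begin{enumerate}
\item The restriction of $i$ to any indecomposable summand of $K^{(m)}$
lies in $\rad^m\setminus\rad^{m+1}$, and its restriction to
$K^{(\infty)}$ lies in $\rad^\infty$.
\item For every $\ell\geqslant0$ and every module $Z$, the sequence
\[
0\to\bigoplus_{m\leqslant\ell}
\frac{\rad^{\ell-m}}{\rad^{\ell-m+1}}(Z,K^{(m)})
\xrightarrow{-\cdot i}\frac{\rad^\ell}{\rad^{\ell+1}}(Z,X)
\xrightarrow{-\cdot f}\frac{\rad^{\ell+d}}{\rad^{\ell+d+1}}(Z,Y)
\]
is exact.
\item The degree $\dl(f)$ is the least integer $m$ with $K^{(m)}\neq0$,
and is $\infty$ if there is none. In particular, if $\dl(f)=n<\infty$,
then $K^{(m)}=0$ for $m<n$, and $i\in\rad^n\setminus\rad^{n+1}$.
\end{enumerate}
\end{Thm}

In general $f'$ must differ from $f$. For instance, the direct sum of an
irreducible monomorphism and a nonzero monomorphism in $\rad^2$ is
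injective and has left degree $0$. For irreducible $f$, the choice $f'=f$
is obtained in \cite[Theorem 4.1.1]{CLT} under the additional hypothesis
that $f$ is freely irreducible. Here that hypothesis is not needed.

\begin{Thm}\label{B}
Let $A$ be an artin algebra. Let $f\colon X\to Y$ be irreducible, with
$X$ or $Y$ indecomposable, and let $i\colon\Ker(f)\to X$ be the
inclusion. For an integer $n$, one has $\dl(f)=n$ if and only if
$i\in\rad^n\setminus\rad^{n+1}$. In that case, for every
$\ell\geqslant n$ and every module $Z$, the sequence
\[
0\to\frac{\rad^{\ell-n}}{\rad^{\ell-n+1}}(Z,\Ker(f))
\xrightarrow{-\cdot i}\frac{\rad^\ell}{\rad^{\ell+1}}(Z,X)
\xrightarrow{-\cdot f}\frac{\rad^{\ell+1}}{\rad^{\ell+2}}(Z,Y)
\]
is exact.
\end{Thm}

The idea is to choose $f'$ in $f+\rad^{d+1}$ with a kernel as large as
possible, and then to move $f'$ across the almost split sequences ending
at $Y$. This move keeps the kernel and the maximality, and it lowers the
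index of the filtration by one. Induction does the rest.

The move is a step in a \emph{ladder}, a notion introduced by Igusa and
Todorov \cite{IT}. Liu \cite[Section 1]{L} uses the same step to compare
degrees. The closest model for the present argument is O.~Iyama's
construction of ladders \cite[Section 3]{I}, from which the way of
carrying a perturbation across an almost split sequence is taken. Iyama
works with morphisms whose isomorphism class is unchanged by adding an
element of $\rad^2$. Here the maximal choice of $f'$ replaces that
hypothesis, and weights on the domain allow any $d$. No result of these
papers is assumed. In particular, the part of the Radical Layers Theorem
(\cite[Theorem 4.3]{IT}, \cite[Theorem 4.2]{I}) that is needed comes out
of the proof, as \eqref{nu} below.

Section~\ref{prel} fixes the notation. Section~\ref{main} contains the
whole proof of Theorem~\ref{A}, and Section~\ref{irr} deduces
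Theorem~\ref{B}. Section~\ref{hom} is a complement, on which these proofs
do not depend. It shows by a short grading argument that, under the
hypotheses of \cite{CLT}, the homogeneous part of $f$ is also a valid
choice of $f'$.

\section{Preliminaries}\label{prel}

This section recalls what is needed about almost split sequences and
introduces weights.

\subsection{Conventions}

The length of a module $M$ over the commutative artin ground ring is
denoted by $|M|$. By convention, $\rad^j=\Hom$ for
$-\infty\leqslant j\leqslant0$. Morphisms into a direct sum are written
as rows and morphisms out of a direct sum as columns, so that
$(g,t)\binom uv=gu+tv$. Recall that a morphism with indecomposable domain
is either radical or a split monomorphism.

\subsection{Almost split sequences}

Let $Y$ be a module, decomposed into indecomposables. Take the almost
split sequence ending at each non-projective summand, and the sequence
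$0\to0\to\rad(P)\to P$ for each projective summand $P$
\cite[Section V.1]{ARS}. Their direct sum is an exact sequence
\begin{equation}\label{ar}
0\to T\xrightarrow{\ \nu\ }E\xrightarrow{\ \mu\ }Y
\end{equation}
in which $\nu$ and $\mu$ are radical. Every radical morphism into $Y$
factors through $\mu$, and every radical morphism out of $T$ factors
through $\nu$. Therefore:
\begin{enumerate}[(a)]
\item[(AR1)] $\rad^j(Z,Y)=\rad^{j-1}(Z,E)\,\mu$ for all $Z$ and all
$j\geqslant1$;
\item[(AR2)] every element of $\nu+\rad^2(T,E)$ has the form $\nu\sigma$,
where $\sigma$ belongs to the group of automorphisms $1+\rad(E,E)$.
\end{enumerate}

\subsection{Weights and perturbations}

A \emph{weighting} of a module $X$ is a decomposition
$X=\bigoplus_mX^{(m)}$ indexed by $\mathbb N\cup\{\infty\}$. Its
\emph{weights} are the $m$ with $X^{(m)}\neq0$. It defines a descending
filtration of $\Hom(-,X)$ by the subfunctors
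\[
R^\ell(-,X)=\bigoplus_m\rad^{\ell-m}(-,X^{(m)})\qquad(\ell\in\mathbb Z).
\]
Note that $R^0(-,X)=\Hom(-,X)$ and $\rad^\ell(-,X)\subseteq R^\ell(-,X)$.

Suppose that the weights of $X$ are finite, and let $Y$ be any module. A
morphism $f\colon X\to Y$ is \emph{weighted} if its restriction to each
$X^{(m)}$ lies in $\rad^m$. A \emph{perturbation} of $f$ is a morphism
$f'\colon X\to Y$ such that the restriction of $f'-f$ to each $X^{(m)}$
lies in $\rad^{m+1}$; this is an equivalence relation on weighted
morphisms. The two conditions say, respectively, that for all $\ell$
\[
R^\ell(-,X)\,f\subseteq\rad^\ell(-,Y)\qquad\text{and}\qquad
R^\ell(-,X)\,(f'-f)\subseteq\rad^{\ell+1}(-,Y).
\]
So they depend on the weighting only through the filtration. Two weighted
morphisms are called \emph{isomorphic} if they correspond under an
isomorphism of the codomains and an isomorphism of the domains that
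identifies the filtrations.

\section{Study of the left degree}\label{main}

This section proves Theorem~\ref{A}. The morphism $f'$ is chosen in
\ref{s:ext}. Two reductions are set up in \ref{s:red} and used for the
inductions in \ref{s:ind}. The theorem is read off in \ref{s:A}.

\subsection{Extremal morphisms}\label{s:ext}

Call a weighted morphism $f$ \emph{extremal} if it has the following
property: whenever $p\colon\Ker(f)\to U$ is a morphism such that
$\Ker(p)\oplus U$ is isomorphic to the kernel of a perturbation of $f$,
the morphism $p$ is a split epimorphism.

The count of lengths in the next proof is the usual one from the theory
of degenerations of modules.

\begin{lem}\label{ext}
Let $f\colon X\to Y$ be a weighted morphism.
\begin{enumerate}
\item Some perturbation of $f$ is extremal.
\item If the kernels of the perturbations of $f$ all have the same length
and are indecomposable or zero, then $f$ is extremal.
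\end{enumerate}
\end{lem}

\begin{proof}
(1) For a submodule $K$ of $X$ one has $|K|\leqslant|X|$ and
$|\End(K)|\leqslant|X|^2$. So we may choose a perturbation whose kernel
$K$ makes the pair $(|K|,|\End(K)|)$ lexicographically largest. Let
$p\colon K\to U$ have kernel $L$, and suppose that $K'=L\oplus U$ is
isomorphic to the kernel of a perturbation. Since $|K|\leqslant|K'|$,
maximality gives $|K|=|K'|$, and $0\to L\to K\to U\to0$ is exact.
Applying $\Hom(K,-)$ and $\Hom(-,K')$ gives
\[
|\Hom(K,K)|\leqslant|\Hom(K,K')|\leqslant|\Hom(K',K')|.
\]
By maximality, both are equalities. The second equality means that
$\Hom(K,K')\to\Hom(L,K')$ is onto. So the split inclusion $L\to K'$
extends to $K$, and the sequence splits.

(2) Let $p$ be as in the definition. Either $U=0$, or else $\Ker(p)=0$
and $|U|=|\Ker(f)|$. In both cases $p$ is a split epimorphism.
\end{proof}

\subsection{Two reductions}\label{s:red}

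The first reduction removes the weight $0$ from the domain.

\begin{lem}\label{split}
Every extremal morphism is isomorphic to a direct sum
\[
1_V\oplus(U\to0)\oplus f_+,
\]
where $V$ and $U$ are placed in weight $0$, and $f_+$ is an extremal
morphism whose domain has positive weights.
\end{lem}

\begin{proof}
If a direct sum $f_0\oplus f_1$ of weighted morphisms is extremal, then
so is $f_1$: given $p\colon\Ker(f_1)\to U$ as in the definition, apply
the definition to $\binom0p\colon\Ker(f_0)\oplus\Ker(f_1)\to U$. It is
therefore enough to split off one indecomposable summand $W$ of weight
$0$ from an extremal morphism $f\colon X\to Y$. Write $X=W\oplus X_1$,
compatibly with the weighting, and $f=\binom w{f_1}$.

Suppose that $w$ is a split monomorphism. Write $Y=W\oplus Y_1$ with
$w=(1,0)$ and $f_1=(a,b)$. Then
\[
\begin{pmatrix}1&0\\-a&1\end{pmatrix}f=1_W\oplus b .
\]
This automorphism of $X$ and its inverse preserve the filtration, because
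$R^\ell(-,X_1)\,a\subseteq\rad^\ell(-,W)$.

Otherwise $w$ is radical. Then $\binom0{f_1}$ is a perturbation of $f$,
with kernel $W\oplus\Ker(f_1)$. The projection $p\colon\Ker(f)\to W$ has
kernel $\Ker(f_1)$, so it is a split epimorphism by extremality. Hence
$w+tf_1=0$ for some $t\colon W\to X_1$, and
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}f=(W\to0)\oplus f_1 .
\]
This automorphism and its inverse also preserve the filtration, because
$\rad^\ell(-,W)\,t\subseteq R^\ell(-,X_1)$.
\end{proof}

The second reduction lowers the weights. Let $f\colon X\to Y$ be a
weighted morphism such that $X$ has positive weights, and consider the
sequence \eqref{ar}. By (AR1), we can write $f=\alpha\mu$, where the
restriction of $\alpha$ to $X^{(m)}$ lies in $\rad^{m-1}$. Put
\[
\widetilde f=\binom\alpha\nu\colon\ \widetilde X=X\oplus T\longrightarrow E .
\]
In $\widetilde X$, give $X^{(m)}$ the weight $m-1$ and $T$ the weight
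$1$. Then $\widetilde f$ is weighted, and
\begin{equation}\label{shift}
R^{\ell-1}(Z,\widetilde X)=R^\ell(Z,X)\oplus\rad^{\ell-2}(Z,T).
\end{equation}

\begin{lem}\label{step}
The projection $\widetilde X\to X$ induces an isomorphism
$\Ker(\widetilde f)\to\Ker(f)$. If $f$ is extremal, then so is
$\widetilde f$.
\end{lem}

\begin{proof}
Since $\nu$ is a kernel of $\mu$, the projection identifies
$\Ker\binom\beta\nu$ with $\Ker(\beta\mu)$ for every
$\beta\colon X\to E$. Taking $\beta=\alpha$ gives the first assertion.

By (AR2), a perturbation of $\widetilde f$ can be written
$\binom\beta\nu\sigma$ with $\sigma\in1+\rad(E,E)$. Its kernel is
isomorphic to $\Ker(\beta\mu)$. On $X^{(m)}$, the morphisms $\alpha$ and
$\beta\sigma$ lie in $\rad^{m-1}$ and agree modulo $\rad^m$, so the same
holds for $\alpha$ and $\beta$. Hence $\beta\mu$ is a perturbation of
$f$. Thus the kernel of each perturbation of $\widetilde f$ is isomorphic
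to the kernel of a perturbation of $f$, and the second assertion follows.
\end{proof}

\subsection{The filtrations on the image and on the kernel}\label{s:ind}

The following proposition is the core of the proof.

\begin{prop}\label{core}
Let $f\colon X\to Y$ be extremal, with kernel $i\colon K\to X$.
\begin{enumerate}
\item If $g\colon Z\to X$ satisfies $gf\in\rad^\ell$, then
$g\in R^\ell(Z,X)+\Hom(Z,K)\,i$.
\item There is a weighting of $K$ such that, for all $\ell$ and all
$h\colon Z\to K$,
\[
hi\in R^\ell(Z,X)\iff h\in R^\ell(Z,K).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Both assertions are invariant under isomorphism and pass to direct sums.
They are trivial for the summands $1_V$ and $U\to0$ of
Lemma~\ref{split}. So in each of them $f$ may be replaced by $f_+$.

\medskip

(1) We use induction on $\ell$, for all extremal morphisms at once. There
is nothing to prove for $\ell\leqslant0$. Let $\ell\geqslant1$, and
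assume that $f=f_+$. By (AR1), $gf=r\mu$ with $r\in\rad^{\ell-1}(Z,E)$.
Then $(r-g\alpha)\mu=0$, so $r-g\alpha=t\nu$ for some $t\colon Z\to T$.
Thus
\[
(g,t)\,\widetilde f=r\in\rad^{\ell-1}.
\]
Since $\widetilde f$ is extremal, the induction hypothesis shows that
$(g,t)$ is the sum of an element of $R^{\ell-1}(Z,\widetilde X)$ and a
morphism that factors through $\Ker(\widetilde f)$. Projecting to $X$
gives (1), by \eqref{shift} and Lemma~\ref{step}.

We record a special case. Give $T$ the weight $1$. By (AR2), every
perturbation of $\nu$ is a monomorphism, so $\nu$ is extremal by
Lemma~\ref{ext}(2). Hence (1) gives, for all $\ell$ and all
$t\colon Z\to T$,
\begin{equation}\label{nu}
t\nu\in\rad^{\ell-1}\ \Longrightarrow\ t\in\rad^{\ell-2}.
\end{equation}

\medskip

(2) If $i\in R^\ell(K,X)$ for all $\ell$, give $K$ the weight $\infty$.
Otherwise, let $n\geqslant0$ be the largest integer with
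$i\in R^n(K,X)$. We use induction on $|K|$ and, for fixed $|K|$, on $n$.
If $U\neq0$ in Lemma~\ref{split}, then $f_+$ has a shorter kernel and we
are done. If $U=0$, then $f_+$ has the same kernel and the same $n$. So
assume that $f=f_+$, in which case $n\geqslant1$.

By Lemma~\ref{step}, $\widetilde f$ has a kernel of the form
$(i,j)\colon K\to X\oplus T$, and $j\nu=-i\alpha$. If
$hi\in R^\ell(Z,X)$, then $hj\nu=-hi\alpha\in\rad^{\ell-1}$, and so
$hj\in\rad^{\ell-2}$ by \eqref{nu}. In view of \eqref{shift}, this shows
that
\[
hi\in R^\ell(Z,X)\iff h\,(i,j)\in R^{\ell-1}(Z,\widetilde X).
\]
Taking $h=1_K$, we see that the integer attached to $\widetilde f$ is
$n-1$. By induction, some weighting of $K$ satisfies (2) for
$\widetilde f$. Raising all its weights by one gives (2) for $f$.
\end{proof}

\subsection{The kernel on the radical layers}\label{s:A}

It remains to translate Proposition~\ref{core} into an exact sequence.

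\begin{proof}[Proof of Theorem~\ref{A}]
Give $X$ the weight $d$. Then $R^{\ell+d}(-,X)=\rad^\ell(-,X)$, the
morphism $f$ is weighted, and its perturbations are the elements of
$f+\rad^{d+1}(X,Y)$. Let $f'$ be any extremal one (Lemma~\ref{ext}), and
weight $K=\Ker(f')$ as in Proposition~\ref{core}. From $i\in R^d(K,X)$ we
get $1_K\in R^d(K,K)$, so the weights of $K$ are at least $d$. Subtract
$d$ from them. The proposition now says that, for $g\colon Z\to X$ and
$h\colon Z\to K$,
\begin{align}
gf'\in\rad^{\ell+d}\ &\Longrightarrow\
g\in\rad^\ell(Z,X)+\Hom(Z,K)\,i,\label{im}\\
hi\in\rad^\ell\ &\Longleftrightarrow\ h\in R^\ell(Z,K).\label{ker}
\end{align}

(1) The inclusion into $K$ of an indecomposable summand of $K^{(m)}$ lies
in $R^m\setminus R^{m+1}$, and the inclusion of $K^{(\infty)}$ lies in
every $R^\ell$. Apply \eqref{ker}.

(2) The first term of the sequence is $R^\ell(Z,K)/R^{\ell+1}(Z,K)$. So
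the first map is well defined and injective by \eqref{ker}. The second
map is also induced by $f'$, so the composition is zero. Let
$g\in\rad^\ell(Z,X)$ satisfy $gf'\in\rad^{\ell+d+1}$. By \eqref{im},
$g\equiv hi$ modulo $\rad^{\ell+1}$ for some $h$. Then $hi\in\rad^\ell$,
and $h\in R^\ell(Z,K)$ by \eqref{ker}. This proves exactness.

(3) If $K^{(m)}=0$ for all $m\leqslant\ell$, then the first term in (2)
vanishes for all $Z$. If $K^{(\ell)}\neq0$, it is nonzero when $Z$ is an
indecomposable summand of $K^{(\ell)}$. This gives the value of $\dl(f)$,
and the assertion on $i$ follows from (1).
\end{proof}

\section{Application to irreducible morphisms}\label{irr}

This section shows that the morphisms of Theorem~\ref{B} are already
extremal. It uses the following classical facts \cite[Section V.5]{ARS}.
\begin{enumerate}[(a)]
\item An irreducible morphism is a proper monomorphism or a proper
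epimorphism. In the second case its kernel is indecomposable.
\item Let $X$ be indecomposable, let $\lambda\colon X\to M$ be minimal
left almost split, and let $Y\neq0$. The irreducible morphisms $X\to Y$
are the compositions $\lambda\beta$ with $\beta\colon M\to Y$ a split
epimorphism. The dual statement holds for an indecomposable codomain.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{B}]
Every $f'\in f+\rad^2(X,Y)$ is irreducible. Indeed, suppose that $X$ is
indecomposable, the other case being dual, and write $f=\lambda\beta$ as
in (b). Then $f'=\lambda(\beta+s)$ with $s$ radical, and $\beta+s$ is
again a split epimorphism. In particular, $f\in\rad\setminus\rad^2$.

By (a), if $|X|<|Y|$ then every such $f'$ has zero kernel. If $|X|>|Y|$,
every such $f'$ has an indecomposable kernel of length $|X|-|Y|$. By
Lemma~\ref{ext}(2), $f$ is extremal when $X$ is given the weight $1$. So
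the proof of Theorem~\ref{A} applies with $f'=f$. Since $\Ker(f)$ is
indecomposable or zero, it has at most one weight, and Theorem~\ref{A}
reduces to Theorem~\ref{B}.
\end{proof}

\begin{rem}
If $X$ is indecomposable and $\dl(f)=n<\infty$, then $i$ is a composition
of $n$ irreducible morphisms between indecomposables. The argument is
that of \cite[Theorem 3.2]{CD}, also used in \cite{CLT}. Write $i$ as a
sum of compositions of $n$ radical morphisms between indecomposables. One
of these compositions, say $u$, is not in $\rad^{n+1}$, so its factors
are irreducible. Since $i$ is the kernel of an irreducible epimorphism,
one of $u$ and $i$ factors through the other \cite[Section V.5]{ARS}.
Both lie in $\rad^n\setminus\rad^{n+1}$, so they differ by an
automorphism of $X$, which can be absorbed into the last factor.
\end{rem}

\section{The case of homogeneous morphisms}\label{hom}

In \cite[Proposition 3.4.1]{CLT}, the morphism $f'$ is the homogeneous
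part of $f$. This section recovers that choice, independently of
Proposition~\ref{core}. With the hypotheses of \cite{CLT}, the sequence
of Theorem~\ref{A} turns out to be one graded piece of a left exact
sequence of $\Hom$ spaces.

Let $\Gamma$ be an Auslander--Reiten component, and let
$F\colon\C\to\mathrm{ind}\,\Gamma$ be a functor with the covering
property, as defined in \cite[Section 2.4]{CLT}. Only the following part
of the definition is used. The category $\C=\bigoplus_{j\geqslant0}\C_j$
is graded by the length of paths, $F\C_j\subseteq\rad^j$, and $F$ induces
bijections
\[
\bigoplus_{Fz=Z}\C_j(z,x)\longrightarrow\frac{\rad^j}{\rad^{j+1}}(Z,Fx)
\qquad(x\in\C,\ Z\in\mathrm{ind}\,A,\ j\geqslant0).
\]
Both sides are zero when $Z\notin\Gamma$. Extend $F$ to finite formal
direct sums of objects. A morphism $f\colon X\to Y$ in
$\rad^d\setminus\rad^{d+1}$ is \emph{homogeneous up to $\rad^{d+1}$} if
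$X=Fx$, $Y=Fy$ and $f-F\varphi\in\rad^{d+1}$ for some
$\varphi\in\C_d(x,y)$. Its \emph{homogeneous part} is $F\varphi$.

The splitting \eqref{parts} below is used by V.~Chust and F.~U.~Coelho
\cite[Section 3]{CC} for the components that they call mesh-comparable.
The next two steps of the proof condense ideas from
\cite[Lemmas 3.2.1 and 2.1.1]{CLT}.

\begin{prop}
If $f$ is homogeneous up to $\rad^{d+1}$, then the conclusions of
Theorem~\ref{A} hold with $f'=F\varphi$.
\end{prop}

\begin{proof}
Let $Z$ be indecomposable. Since $\Hom(Z,Fx)$ has finite length, the
bijections above give, for all $\ell\geqslant0$,
\begin{equation}\label{parts}
\rad^\ell(Z,Fx)=\rad^\infty(Z,Fx)\oplus
\bigoplus_{j\geqslant\ell}\ \bigoplus_{Fz=Z}F\C_j(z,x).
\end{equation}
Take $\ell=0$. Composition with $f'$ sends the summand indexed by $(j,z)$
into the summand of $\Hom(Z,Fy)$ indexed by $(j+d,z)$, and it preserves
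$\rad^\infty$. So if $gf'=0$, then $f'$ kills each component of $g$. Put
$K=\Ker(f')$, and call $h\colon Z\to K$ \emph{pure} if $hi$ lies in a
single summand. We have shown that every morphism $Z\to K$ is a sum of
pure ones.

Suppose that $K=Z\oplus K'$, with projection $\pi\colon K\to Z$. Write
the inclusion $Z\to K$ as a sum of pure morphisms $h_a$. Then
$\sum_ah_a\pi=1_Z$. As $\End(Z)$ is local, some $h_a\pi$ is invertible,
and $K=\mathrm{Im}(h_a)\oplus K'$. Replace in this way, one after the
other, the summands of a decomposition of $K$ into indecomposables. This
gives
\[
K=\Big(\bigoplus_rFk_r\Big)\oplus K^{(\infty)},
\]
where $i$ restricts to an element of $\rad^\infty$ on $K^{(\infty)}$, and
to $F\iota_r$ with $\iota_r\in\C_{m_r}(k_r,x)$ on the indecomposable
module $Fk_r$. Put $K^{(m)}=\bigoplus_{m_r=m}Fk_r$.

Now use \eqref{parts} to grade $\Hom(Z,X)$, $\Hom(Z,Y)$ and each
$\Hom(Z,Fk_r)$ by $j\in\mathbb N\cup\{\infty\}$. Raise the degrees in
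$\Hom(Z,Fk_r)$ by $m_r$, and place $\Hom(Z,K^{(\infty)})$ in degree
$\infty$. The maps in the exact sequence
\[
0\to\Hom(Z,K)\xrightarrow{-\cdot i}\Hom(Z,X)\xrightarrow{-\cdot f'}\Hom(Z,Y)
\]
are then homogeneous, of degrees $0$ and $d$. So the part starting in
degree $\ell$ is exact. By \eqref{parts}, this part is the sequence in
Theorem~\ref{A}(2); the case of decomposable $Z$ follows by additivity.
Its exactness on the left for $\ell=m$ gives (1), and (3) follows as in
\ref{s:A}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ARS}
M.~Auslander, I.~Reiten, and S.~O. Smal{\o}.
\newblock {\em Representation theory of Artin algebras}.
\newblock Cambridge Studies in Advanced Mathematics 36, Cambridge
University Press, 1995.

\bibitem{CLT1}
C.~Chaio, P.~Le~Meur, and S.~Trepode.
\newblock Degrees of irreducible morphisms and finite representation type.
\newblock {\em J. Lond. Math. Soc. (2)}, 84(1):35--57, 2011.

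\bibitem{CLT2}
C.~Chaio, P.~Le~Meur, and S.~Trepode.
\newblock Covering techniques in Auslander--Reiten theory.
\newblock arXiv:1412.0188.

\bibitem{CLT}
C.~Chaio, P.~Le~Meur, and S.~Trepode.
\newblock Degrees of irreducible morphisms over perfect fields.
\newblock arXiv:1704.03933.

\bibitem{CC}
V.~Chust and F.~U. Coelho.
\newblock Mesh-comparable components of the Auslander--Reiten quiver.
\newblock arXiv:2510.23758.

\bibitem{CD}
F.~U. Coelho and D.~D. da~Silva.
\newblock Relative degrees of irreducible morphisms.
\newblock {\em J. Algebra}, 428:471--489, 2015.

\bibitem{IT}
K.~Igusa and G.~Todorov.
\newblock Radical layers of representable functors.
\newblock {\em J. Algebra}, 89(1):105--147, 1984.

\bibitem{I}
O.~Iyama.
\newblock $\tau$-categories I: Ladders.
\newblock {\em Algebr. Represent. Theory}, 8(3):297--321, 2005.

\bibitem{L}
S.~Liu.
\newblock Degrees of irreducible maps and the shapes of Auslander--Reiten
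quivers.
\newblock {\em J. London Math. Soc. (2)}, 45(1):32--54, 1992.

\end{thebibliography}

\end{document}
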